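\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Div}{div}

\title[A short proof of localized smoothing]{A short proof of localized
smoothing for the Navier-Stokes equations in the half space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Albritton, Barker and Prange showed that a local energy solution of the
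Navier-Stokes equations in the half space is bounded, for small positive times,
wherever its initial velocity lies in $L^m$, $m>3$, or is small in $L^3$. We
prove their theorem, in both its global and local forms, by one induction over
scales. The induction combines the local energy inequality with a potential
estimate for the linear Stokes system. It requires no $\varepsilon$-regularity
theorem, no compactness argument and no perturbed Navier-Stokes system.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the Navier-Stokes equations
\begin{equation}\label{NS}\tag{NS}
\p_tu-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \Div u=0
\end{equation}
in $\R^3_+=\{x_3>0\}$, with $u=0$ on $\p\R^3_+$, and the following question:
\begin{quote}
\emph{If the initial velocity is well behaved in one ball, is a weak solution
bounded there for a short time, however rough it is elsewhere?}
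\end{quote}
In $\R^3$, Jia and \v Sver\'ak \cite{JS} gave a positive answer for data that
are locally in $L^m$, $m>3$. Small critical data were treated by Barker and
Prange \cite{BP} and by Kang, Miura and Tsai \cite{KMTa}. These three proofs
subtract a strong solution from $u$ and build a regularity theory for the
perturbed system satisfied by the difference. Kang, Miura and Tsai \cite{KMTb}
later found a simpler interior argument, which propagates the scaled energy of
$u$ itself and then invokes the $\varepsilon$-regularity theorem of \cite{CKN};
see also \cite{Kwon}. The survey \cite[Section 3]{BPs} compares these methods
and describes their applications.

A no-slip boundary creates three obstacles.
\begin{enumerate}
\item The pressure is no longer a singular integral of $u\otimes u$ plus a
harmless remainder. It also depends on $\nabla u$ at the boundary.
\item The available bound on the pressure grows like $t^{-3/4}$ as $t\to0$
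\cite{MMP}. This is outside the class $L^{3/2}_{t,x}$ of the classical
$\varepsilon$-regularity theory.
\item Local solutions of the unforced Stokes system can have unbounded
gradients at the boundary \cite{Kang}.
\end{enumerate}
Albritton, Barker and Prange \cite{ABP} overcame them by extending Lin's
compactness method \cite{Lin} to the perturbed system. Theirs is the only proof
in the half space that we know of. Our purpose is to give a simpler one.

Put $\Omega_r(x)=B_r(x)\cap\R^3_+$. Throughout, $x_0\in\overline{\R^3_+}$,
$m\in[3,\infty)$ and $M,N,T>0$. Local energy solutions are understood as in
\cite[Definition 1.1]{MMP}. In particular, their initial data satisfy
$\norm{u_0}_{L^2(\Omega_1(x))}\to0$ as $|x|\to\infty$.

\begin{theorem}[Localized smoothing, global setting]\label{thm:global}
There is a universal $N_0>0$ with the following property. Consider a local
energy solution $u$ on $\R^3_+\times(0,T)$ whose initial data satisfy
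\[
\sup_{x\in\overline{\R^3_+}}\norm{u_0}_{L^2(\Omega_1(x))}\le M,\qquad
\norm{u_0}_{L^m(\Omega_3(x_0))}\le N,
\]
where $N\le N_0$ if $m=3$. Then, for some $S=S(M,N,m)\in(0,1]$,
\begin{equation}\label{eq:main}
\norm{u(\cdot,t)}_{L^\infty(\Omega_1(x_0))}\les_m N\,t^{-\frac{3}{2m}}
\qquad\text{for all } 0<t<\min(S,T).
\end{equation}
\end{theorem}

This is Theorem 1.1 of \cite{ABP}, where the bound is stated with $N+N^{C_m}$
in place of $N$. We also recover the supplements in Remark 1.2 of that paper.

\begin{remark}[Subcritical refinements]\label{rmk:sub}
When $m>3$, one can choose $S$ so that, for all $\ell\in[m,\infty]$ and
$0<t<\min(S,T)$,
\begin{equation}\label{eq:refined}
\norm{u(\cdot,t)}_{L^\ell(\Omega_1(x_0))}\les_m
N\,t^{-\frac32(\frac1m-\frac1\ell)}.
\end{equation}
For $M,N\ge1$, one can take $S=c(MN)^{-C}$ with $c,C>0$ depending only on $m$.
\end{remark}

Theorem \ref{thm:global} is deduced from a purely local statement.

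\begin{theorem}[Localized smoothing, local setting]\label{thm:local}
For each $\sigma>1$ there is $N_0>0$ with the following property. Consider a
suitable weak solution $(u,p)$ on $\Omega_3(x_0)\times(0,T)$ with initial data
$u_0$ (Definition \ref{def:sws}), such that on this set
\begin{equation}\label{eq:apriori}
\norm{u}_{L^\infty_tL^2_x}+\norm{\nabla u}_{L^2_{t,x}}
+\norm{p}_{L^\sigma_tL^{6/5}_x}\le M.
\end{equation}
Assume that $\norm{u_0}_{L^m(\Omega_3(x_0))}\le N$, where $N\le N_0$ if $m=3$.
Then \eqref{eq:main} holds for some $S=S(M,N,m,\sigma)\in(0,1]$, with a constant
depending only on $m$ and $\sigma$.
\end{theorem}

This contains the local theorem of \cite{ABP}, whose pressure belongs to
$L^{1+\delta_t}_tL^{2-\delta_x}_x$ with small $\delta_t,\delta_x>0$. The
concentration results of \cite{ABP} are applications of the two smoothing
theorems, and we do not revisit them.

\subsection*{Strategy of the proof}
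Fix a point $(x,t)$ and geometrically decreasing radii $r_k$. Let $E_k$ be the
energy norm of $u$ on the backward cylinder of radius $r_k$ at $(x,t)$, with $u$
extended by zero to negative times. We normalize $E_k$ to scale like
$\norm{u}_{L^\infty}$. The aim is to show that
\[
E_k\les d_k:=N\max(r_k,\sqrt t)^{-3/m},
\]
since $k\to\infty$ then gives \eqref{eq:main}.

The local energy inequality bounds $E_{k+1}^2$ by $d_k^2$ plus $E_k$ times
certain averages of $u$, $p$ and $|u||\nabla u|$. We estimate the first two by
regarding \eqref{NS} as a Stokes system with force $-u\cdot\nabla u$. The initial
data contribute $d_k$, and the force at scale $r_j$ contributes $r_jE_j^2$. The
point is that these contributions are simply added, with a constant independent
of the number of scales (Proposition \ref{pro:potential}). For small $t$ the
result is
\[
E_{k+1}^2\les d_k^2+E_k\Big(d_k+\sum_{2\le j\le k}r_jE_j^2\Big),
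\]
and the induction closes because $\sum_{j\le k} r_jd_j^2\ll d_k$.

The same recursion runs above and below the scale $\sqrt t$, so no separate
$\varepsilon$-regularity step is needed. Interior and boundary points are treated
together, and $m=3$ differs from $m>3$ only in the summation of a geometric
series. This replaces the strong solution, the perturbed energy inequality, the
Morrey and Campanato compactness lemmas and the additional critical-case argument
of \cite{ABP}. Unlike \cite{ABP}, we obtain no H\"older estimate along the way;
none is needed. For Theorem \ref{thm:local} we quote only classical linear
results, all of which are used in \cite{ABP} as well. For Theorem
\ref{thm:global} we add, as \cite{ABP} does, the a priori bounds of Maekawa, Miura
and Prange \cite{MMP}.

Several ideas are borrowed. The closest in spirit is that of \cite{KMTb}: apply
the energy inequality to $u$ itself, and keep the initial data in it at every
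scale. Induction on the averaged energy, and subtraction of the mean of $|u|^2$,
come from \cite{CKN}. Removing the data locally and extending by zero is from
\cite{JS}, although we subtract only a linear flow. Splitting the boundary
pressure by means of a Stokes problem is due to Seregin \cite{Ser02}. Dong and
Wang \cite{DW} used it in a direct proof of boundary $\varepsilon$-regularity for
pressures of low time integrability. (For another route to
$\varepsilon$-regularity, see \cite{ABPe,Li}.) Summing comparison solutions over
scales is familiar from Schauder theory \cite{Wang} and from potential estimates
\cite{DM}. Our contribution is to combine these ideas into a single recursion.

\subsection*{Notation}
When $x\in\overline{\R^3_+}$ and $t\in\R$ are understood, we write
$Q_r=\Omega_r(x)\times(t-r^2,t)$ and
\[
\norm{g}_{l,n;r}=r^{-\frac2l-\frac3n}\norm{g}_{L^l_tL^n_x(Q_r)} .
\]
By H\"older's inequality these averaged norms increase with $l$ and $n$, up to
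universal constants. The mean of $g(\cdot,s)$ over $\Omega_r(x)$ is $[g]_r$. We
write $x=(x',x_3)$, and we fix $\theta=1/24$.

\section{Preliminaries}

\begin{definition}\label{def:sws}
A pair $(u,p)$ for which the norms in \eqref{eq:apriori} are finite is a
\emph{suitable weak solution} on $\Omega_3(x_0)\times(0,T)$ with initial data
$u_0$ if the following hold.
\begin{enumerate}
\item It solves \eqref{NS} in distributions, and $u=0$ on
$B_3(x_0)\cap\p\R^3_+$.
\item The map $t\mapsto u(\cdot,t)$ is weakly continuous in
$L^2(\Omega_3(x_0))$, and tends strongly to $u_0$ as $t\to0^+$.
\item For $\chi\in C_c^\infty(B_3(x_0)\times(0,T))$, the product $pu$ is
integrable on the part of the support of $\chi$ where $x_3>0$, and for a.e.\
$\tau\in(0,T)$,
\begin{multline}\label{eq:lei}
\int_{\R^3_+}|\chi u|^2(\cdot,\tau)+2\int_0^\tau\!\!\int_{\R^3_+}|\chi\nabla u|^2\\
\le\int_0^\tau\!\!\int_{\R^3_+}|u|^2(\p_t+\Delta)\chi^2
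+(|u|^2+2p)\,u\cdot\nabla\chi^2 .
\end{multline}
\end{enumerate}
\end{definition}

Since $\int u\cdot\nabla\chi^2\,dx=0$, any function of time may be subtracted
from $|u|^2+2p$ in \eqref{eq:lei}.

The set $\Omega_r(x)$ is convex and contains a ball of radius $r/2$. Hence the
Poincar\'e-Sobolev and interpolation inequalities hold with constants independent
of $x$ and $r$:
\begin{equation}\label{eq:sob}
\norm{g-[g]_r}_{l,2;r}\les r\norm{\nabla g}_{l,6/5;r},\qquad
\norm{g}_{4,3;r}\les\norm{g}_{\infty,2;r}+r\norm{\nabla g}_{2,2;r}.
\end{equation}
To pass from $\Omega_r(x)$ to a ball or a half ball, we use that there are $x^*$
and $r^*\in\{r,5r\}$ with
\begin{equation}\label{eq:geom}
\Omega_r(x)\subset\Omega_{r^*}(x^*),\qquad
\Omega_{4r^*}(x^*)\subset\Omega_{r/\theta}(x),\qquad
x_3^*=0\ \text{ or }\ x_3^*\ge4r^*.
\end{equation}
Indeed, take $(x^*,r^*)=(x,r)$ if $x_3\ge4r$, and $(x^*,r^*)=((x',0),5r)$
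otherwise.

By a \emph{Stokes solution with force $f$} we mean a distributional solution of
\[
\p_tv-\Delta v+\nabla P=f,\qquad\Div v=0,
\]
with $v=0$ on the part of $\p\R^3_+$, if any, that bounds the domain. We recall
two standard facts, for $q\in(1,2)$.

\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} \emph{Maximal regularity} \cite{GS}. If
$f\in L^q_tL^{6/5}_x(\R^3_+\times(t_0,t_1))$, there is a Stokes solution $(v,P)$
on this set with force $f$ and $v(\cdot,t_0)=0$, such that
$\norm{\p_tv,\nabla^2v,\nabla P}_{L^q_tL^{6/5}_x}\les_q\norm{f}_{L^q_tL^{6/5}_x}$.
\item\label{L2} \emph{Local regularity} (\cite{Ser09}; see also
\cite[Section 2]{SS}). Let $x_3=0$ or $x_3\ge1$. An unforced Stokes solution in
$Q_1$ satisfies, for every $n\in[2,\infty)$,
\[
\norm{v}_{L^\infty(Q_{1/4})}+\norm{\nabla P}_{L^q_tL^n_x(Q_{1/4})}
\les_{q,n}\norm{v,\nabla v,P}_{L^q_tL^{6/5}_x(Q_1)}
\]
whenever the right side is finite.
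\end{enumerate}
In the interior case, \ref{L2} follows from the harmonicity of $P$ and local
estimates for the heat equation.

The initial data will be carried by a linear flow. The following lemma is proved
in Appendix \ref{app}. Set $\beta=\frac12+\frac1{2m}\le\frac23$.

\begin{lemma}[Stokes flow of the localized data]\label{lem:data}
Let $u_0$ be as in Theorem \ref{thm:local}, and let $y\in\Omega_1(x_0)$. There is
an unforced Stokes solution $(a,\pi)$ on $\R^3_+\times(0,\infty)$ such that
$a(\cdot,s)\to u_0$ in $L^2(\Omega_{2\theta}(y))$ as $s\to0^+$ and, for all
$s,x_3>0$,
\begin{align}
\norm{a(\cdot,s)}_{L^m}+s^{\frac12}\norm{\nabla a(\cdot,s)}_{L^m}
+s^{\frac3{2m}}\norm{a(\cdot,s)}_{L^\infty}&\les_m N,\label{eq:a}\\
\norm{\pi(\cdot,x_3,s)}_{L^m(\R^2)}
+x_3\norm{\nabla\pi(\cdot,x_3,s)}_{L^m(\R^2)}&\les_m Ns^{-\beta}.\label{eq:pi}
\end{align}
\end{lemma}

Finally, we state the a priori bounds for local energy solutions. They involve
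only $M$, and are used only to pass from Theorem \ref{thm:local} to Theorem
\ref{thm:global}.

\begin{proposition}[Maekawa, Miura and Prange \cite{MMP}]\label{pro:MMP}
Let $(u,p)$ be a local energy solution on $\R^3_+\times(0,T)$ with
$\sup_x\norm{u_0}_{L^2(\Omega_1(x))}\le M$. There are $T_1\in(0,1]$ and $M_1\ge1$,
depending only on $M$, such that for every $x_0$ and a suitable function $c(t)$,
\[
\norm{u}_{L^\infty_tL^2_x}+\norm{\nabla u}_{L^2_{t,x}}
+\norm{p-c(t)}_{L^{5/4}_tL^{3/2}_x}\le M_1
\quad\text{on }\Omega_3(x_0)\times(0,\min(T,T_1)).
\]
Both $M_1$ and $1/T_1$ are bounded by polynomials in $M$.
\end{proposition}

The energy bound is Proposition 5.7 and Corollary 5.9 of \cite{MMP}, with the
explicit time given below (5.16) there. By Propositions 2.1--2.3 and 3.1 of
\cite{MMP}, on each unit cube the pressure is the sum of a function of time, a
term of size $O(Mt^{-3/4})$ in $L^2_x$, and a term bounded in $L^{3/2}_{t,x}$ by
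the uniformly local energy. Covering $\Omega_3(x_0)$ by overlapping cubes gives
the form above.

\section{A potential estimate for the Stokes system}

Fix $q\in(1,4/3)$ and a point $(x,t)$. Constants in this section depend only on
$q$. For a pair $V=(v,P)$, define the seminorms
\begin{align*}
X(r,V)&=\norm{v}_{q,6/5;r}+r\norm{\nabla v}_{q,6/5;r}
+r\norm{P-[P]_r}_{q,6/5;r},\\
Y(r,V)&=\norm{v}_{1,2;r}+r\norm{P-[P]_r}_{1,2;r}.
\end{align*}
The first is the input of \ref{L2}, and the second is what the energy inequality
requires. Clearly $X(\theta r,V)\les X(r,V)$ and $Y(\theta r,V)\les Y(r,V)$.

\begin{proposition}[Potential estimate]\label{pro:potential}
Let $V=(v,P)$ be a Stokes solution in $Q_R$ with force $f$, where
$v,\nabla v,P,f\in L^q_tL^{6/5}_x(Q_R)$. Put $r_j=\theta^jR$. Then, uniformly in
$k\ge1$,
\[
Y(r_k,V)\les X(R,V)+\sum_{j=0}^{k-1}r_j^2\norm{f}_{q,6/5;r_j}.
\]
\end{proposition}

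\begin{proof}
\emph{Step 1. Unforced solutions.} We claim that an unforced Stokes solution
$W=(w,\varpi)$ in $Q_r$ satisfies
\begin{equation}\label{eq:unforced}
Y(\rho,W)\les X(r,W)\qquad\text{for all }0<\rho\le\theta r.
\end{equation}
Define $n\in(6,\infty)$ by $2/q+3/n=2$. Use \eqref{eq:geom} with $\theta r$ in
place of $r$, and apply \ref{L2}, rescaled, to $(w,\varpi-[\varpi]_r)$ on
$\Omega_{4r^*}(x^*)\times(t-(4r^*)^2,t)\subset Q_r$. This gives
\[
\norm{w}_{L^\infty(Q_{\theta r})}+\norm{\nabla\varpi}_{L^q_tL^n_x(Q_{\theta r})}
\les X(r,W).
\]
By \eqref{eq:sob} and the choice of $n$,
\[
\rho\norm{\varpi-[\varpi]_\rho}_{1,2;\rho}
\les\rho^2\norm{\nabla\varpi}_{q,n;\rho}
=\norm{\nabla\varpi}_{L^q_tL^n_x(Q_\rho)},
\]
and \eqref{eq:unforced} follows.

\emph{Step 2. Summation over scales.} Put $f_j=r_j^2\norm{f}_{q,6/5;r_j}$. Let
$W_j=(w_j,\varpi_j)$ be the solution given by \ref{L1} on
$\R^3_+\times(t-r_j^2,t)$ with force $f\mathbf 1_{Q_{r_j}}$. We bound $w_j$ by
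integrating $\p_tw_j$ in time, and $\nabla w_j$ by interpolating between $w_j$
and $\nabla^2w_j$. The result is
\[
\norm{w_j}_{q,6/5;r_j}+r_j\norm{\nabla w_j}_{q,6/5;r_j}
+r_j^2\norm{\nabla\varpi_j}_{q,6/5;r_j}\les f_j .
\]
Hence $X(r_j,W_j)+Y(r_j,W_j)\les f_j$, by \eqref{eq:sob}. On $Q_{r_k}$, write
\[
V=(V-W_0)+\sum_{j=1}^{k-1}(W_{j-1}-W_j)+W_{k-1}.
\]
The pair $V-W_0$ is unforced in $Q_R$, and $W_{j-1}-W_j$ is unforced in
$Q_{r_j}$. So \eqref{eq:unforced} yields
\[
Y(r_k,V-W_0)\les X(R,V)+f_0,\qquad Y(r_k,W_{j-1}-W_j)\les f_{j-1}+f_j .
\]
Also $Y(r_k,W_{k-1})\les Y(r_{k-1},W_{k-1})\les f_{k-1}$. Adding these bounds
completes the proof.
\end{proof}

\section{Proof of localized smoothing}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
\emph{Step 0. Set-up.} We may assume that $T\le1$ and $\sigma\le4/3$. Put
$q=(1+\sigma)/2$, $\gamma=1/q-1/\sigma>0$ and $L=1+M+N$. Let $R\in(0,\theta]$ be a
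radius, to be chosen in Step 4, and set
\begin{equation}\label{eq:S}
S=\big(\min(1,N^2)\,R^6L^{-3}\big)^{1/\gamma}\le1 .
\end{equation}
All implied constants depend only on $m$ and $\sigma$. In particular, they do not
depend on $R$.

Fix $y\in\Omega_1(x_0)$, and take $(a,\pi)$ from Lemma \ref{lem:data}. Extend
$u,p,a,\pi$ by zero to negative times. By \eqref{eq:apriori}, \eqref{eq:sob},
\eqref{eq:a}, \eqref{eq:pi} and $\beta\sigma<1$, we have, on
$\Omega_{2\theta}(y)\times(0,T)$,
\begin{equation}\label{eq:crude}
\norm{u,\,\nabla u,\,p,\,|u||\nabla u|,\,\nabla a}_{L^\sigma_tL^{6/5}_x}
+\norm{a,\pi}_{L^\sigma_tL^2_x}\les L^2 .
\end{equation}
Since $u-a\to0$ in $L^2(\Omega_{2\theta}(y))$ at the initial time, the pair
$V=(u-a,p-\pi)$ is a Stokes solution with force $-u\cdot\nabla u$ on all of
$\Omega_{2\theta}(y)\times(-\infty,T)$.

Now fix $x\in\Omega_\theta(y)$ and $0<t<\min(S,T)$, and center all cylinders at
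$(x,t)$. Note that $\Omega_R(x)\subset\Omega_{2\theta}(y)$. With $r_k=\theta^kR$,
define
\begin{align*}
E_k&=\norm{u}_{\infty,2;r_k}+r_k\norm{\nabla u}_{2,2;r_k},&
F_k&=r_k^2\big\lVert|u||\nabla u|\big\rVert_{q,6/5;r_k},\\
D_k&=\mathbf 1_{\{r_k^2>t\}}\,r_k^{-3/2}\norm{u_0}_{L^2(\Omega_{r_k}(x))},&
Z_k&=Y(r_k,(a,\pi)),
\end{align*}
and collect the outermost scales in $H=X(R,V)+F_0+F_1$. By \eqref{eq:sob},
\[
F_k\les r_k^2\norm{u}_{4,3;r_k}\norm{\nabla u}_{2,2;r_k}\les r_kE_k^2 .
\]

\emph{Step 1. The recursion.} Let $k\ge1$ and $r=r_k$. Proposition
\ref{pro:potential}, applied to $V$, gives
\begin{equation}\label{eq:Y}
Y(r,(u,p))+F_k\les Z_k+H+\sum_{j=2}^kr_jE_j^2<\infty .
\end{equation}
Take a smooth $0\le\chi\le1$, supported in $B_r(x)\times(t-r^2,T)$ and equal to
$1$ on $Q_{\theta r}$, with $|\nabla\chi|^2+|\nabla^2\chi|+|\p_t\chi|\les r^{-2}$
up to time $t$. In \eqref{eq:lei}, subtract the spatial mean from $|u|^2+2p$. The
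resulting integrand is integrable on $Q_r$, by \eqref{eq:Y} and \eqref{eq:sob}.
If $r^2>t$, then $\chi$ need not vanish at time zero. In that case we multiply it
by a cut-off in time and remove the cut-off using $u(\cdot,s)\to u_0$, which adds
$\int|\chi(\cdot,0)u_0|^2$ to the right side. Dividing by $r^3$, we obtain in
either case
\[
E_{k+1}^2\les D_k^2+\norm{u}_{\infty,2;r}\Big(\norm{u}_{1,2;r}
+r\norm{p-[p]_r}_{1,2;r}+r\big\lVert|u|^2-[|u|^2]_r\big\rVert_{1,2;r}\Big).
\]
The last term in parentheses is $\les F_k$ by \eqref{eq:sob}. Therefore
\begin{equation}\label{eq:rec}
E_{k+1}^2\les D_k^2+E_k\Big(Z_k+H+\sum_{j=2}^kr_jE_j^2\Big),\qquad k\ge1 .
\end{equation}

\emph{Step 2. The outermost scales.} The functions in \eqref{eq:crude} vanish for
negative times. H\"older's inequality on $(0,t)$ thus gives
$Z_1+H\les R^{-9/2}L^2t^\gamma$. Moreover $E_1\les R^{-3/2}L$. By \eqref{eq:S},
\begin{equation}\label{eq:start}
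H\les N,\qquad E_1(Z_1+H)\les N^2,\qquad\text{and so}\qquad E_2^2\les D_1^2+N^2 .
\end{equation}

\emph{Step 3. The initial data.} Put $\rho_k=\max(r_k,\sqrt t)\le1$ and
$d_k=N\rho_k^{-3/m}$. The sequence $d_k$ is nondecreasing, and $d_k\ge N$. We
claim that
\begin{equation}\label{eq:data}
D_k+Z_k\les d_k .
\end{equation}
For $D_k$ this is H\"older's inequality. For $Z_k$ we use
\begin{equation}\label{eq:avg}
r_k^{-2}\int_{(t-r_k^2)_+}^ts^{-b}\,ds\les\rho_k^{-2b},\qquad0\le b\le2/3,
\end{equation}
which is checked separately for $r_k^2\le t/2$ and $r_k^2>t/2$. The set
$\Omega_{r_k}(x)$ lies in a horizontal slab of thickness $2r_k$, so
$\norm{\pi(\cdot,s)}_{L^m(\Omega_{r_k}(x))}\les Nr_k^{1/m}s^{-\beta}$ by
\eqref{eq:pi}. Together with \eqref{eq:a} and \eqref{eq:avg}, this gives
\[
Z_k\les\norm{a}_{1,\infty;r_k}+r_k\norm{\pi}_{1,m;r_k}
\les N\rho_k^{-\frac3m}+Nr_k^{1-\frac2m}\rho_k^{-1-\frac1m}\les d_k .
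\]

\emph{Step 4. The induction.} By \eqref{eq:rec}, \eqref{eq:start} and
\eqref{eq:data}, there is $C_0=C_0(m,\sigma)\ge1$ such that $E_2^2\le C_0d_2^2$
and
\begin{equation}\label{eq:rec2}
E_{k+1}^2\le C_0\Big(d_k^2+E_kd_k+E_k\sum_{j=2}^kr_jE_j^2\Big),\qquad k\ge2 .
\end{equation}
Next, we observe that
\begin{equation}\label{eq:sum}
\sum_{j=2}^kr_jd_j^2\les NR^{1-\frac3m}\,d_k .
\end{equation}
For $m>3$, this follows from $d_j\le d_k$ and $r_jd_j\le Nr_j^{1-3/m}$. For
$m=3$, the sum is $N^2\sum r_j\rho_j^{-2}$. The terms $r_j\rho_j^{-2}$ increase
geometrically while $r_j\ge\sqrt t$ and decrease geometrically afterwards. None
of those with $j\le k$ exceeds $1/\rho_k$, so the sum is $\les N^2/\rho_k=Nd_k$.

Let $K=3C_0$. Fix $\eta=\eta(m,\sigma)>0$ so small that, whenever
$NR^{1-3/m}\le\eta$, the sum in \eqref{eq:sum} is at most $K^{-2}d_k$. We ensure
this condition by choosing
\begin{equation}\label{eq:R}
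R=\theta,\quad N_0=\eta\quad\text{if }m=3;\qquad
R=\min\big(\theta,(\eta/N)^{\frac m{m-3}}\big)\quad\text{if }m>3 .
\end{equation}
We have $E_2\le Kd_2$. If $E_j\le Kd_j$ for $2\le j\le k$, then \eqref{eq:rec2}
gives
\[
E_{k+1}^2\le C_0(1+K+K)\,d_k^2\le K^2d_{k+1}^2 .
\]
Hence
\begin{equation}\label{eq:E}
E_k\le Kd_k\le KNt^{-\frac3{2m}}\qquad\text{for all }k\ge2 .
\end{equation}
By weak continuity in time,
$r_k^{-3/2}\norm{u(\cdot,t)}_{L^2(\Omega_{r_k}(x))}\le E_k$. The Lebesgue
differentiation theorem therefore gives
\begin{equation}\label{eq:leb}
|u(x,t)|\les\liminf_{k\to\infty}E_k\qquad\text{for a.e. }x\in\Omega_\theta(y).
\end{equation}
Since $y\in\Omega_1(x_0)$ was arbitrary, \eqref{eq:main} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Conditions (1)--(3) of Definition \ref{def:sws} are part of the definition of a
local energy solution. By Proposition \ref{pro:MMP}, the pair $(u,p-c(t))$
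satisfies \eqref{eq:apriori} on $\Omega_3(x_0)\times(0,\min(T,T_1))$, with
$\sigma=5/4$ and a constant multiple of $M_1$ in place of $M$. Apply Theorem
\ref{thm:local}, and replace $S$ by $\min(S,T_1)$.
\end{proof}

\section{Proof of the subcritical refinements}

\begin{proof}[Proof of Remark \ref{rmk:sub}]
The polynomial form of $S$ can be read off from \eqref{eq:S}, \eqref{eq:R} and
Proposition \ref{pro:MMP}. By interpolation with \eqref{eq:main}, it remains to
prove \eqref{eq:refined} for $\ell=m$. We do so by integrating the recursion
\eqref{eq:rec} in $x$. Keep the notation of Section \ref{sec:proof}, fix $t$, and
regard $E_k,D_k,Z_k$ as functions of $x\in\omega:=\Omega_\theta(y)$.

Write $r=r_k$. By H\"older's inequality and Fubini's theorem, the $L^m$ norm of
$x\mapsto r^{-3/2}\norm{g}_{L^2(\Omega_r(x))}$ over a set is $\les$ the $L^m$ norm
of $g$ over the $r$-neighborhood of that set in $\R^3_+$. Thus
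$\norm{D_k}_{L^m(\omega)}\les N$. By \eqref{eq:a} and Minkowski's inequality, the
velocity part of $Z_k$ obeys the same bound. For the pressure part, we drop the
mean when $x_3<2r$ and use Poincar\'e's inequality when $x_3\ge2r$. By
\eqref{eq:pi},
\[
r\norm{\pi(\cdot,s)}_{L^m(\{x_3<3r\})}
+r^2\norm{\nabla\pi(\cdot,s)}_{L^m(\{x_3>r\})}\les Nr^{2\beta}s^{-\beta}.
\]
Averaging in time with \eqref{eq:avg}, we conclude that
$\norm{Z_k}_{L^m(\omega)}\les N$.

Put $e_k=\norm{E_k}_{L^m(\omega)}$. In \eqref{eq:rec}, use $H\les N$ and the
bound $E_j^2\le Kd_jE_j$ from \eqref{eq:E}. Taking $L^{m/2}(\omega)$ norms in
\eqref{eq:rec} and \eqref{eq:start}, we find $C_1=C_1(m,\sigma)\ge1$ such that
\[
e_2^2\le C_1N^2,\qquad
e_{k+1}^2\le C_1\Big(N^2+e_kN+e_k\sum_{j=2}^kr_jd_je_j\Big),\qquad k\ge2 .
\]
Since $m>3$, we have $\sum_jr_jd_j\les NR^{1-3/m}\le\eta$. Decrease $\eta$ so that
this sum is at most $1/(3C_1)$. The induction of Step 4 then gives
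$e_k\le3C_1N$ for all $k\ge2$. By \eqref{eq:leb} and Fatou's lemma,
$\norm{u(\cdot,t)}_{L^m(\omega)}\les N$. A bounded number of such sets $\omega$
cover $\Omega_1(x_0)$.
\end{proof}

\appendix

\section{\texorpdfstring{Stokes flow with $L^m$ data}{Stokes flow with Lm data}}
\label{app}

\begin{proof}[Proof of Lemma \ref{lem:data}]
\emph{Step 1. Localization.} For $\varphi\in C_c^\infty(B_3(x_0))$ we have
$\int_{\R^3_+}u_0\cdot\nabla\varphi=0$, because the same is true of $u(\cdot,s)$.
Apply \eqref{eq:geom} at $y$ with $r=2\theta$, so that
$\Omega_{4r^*}(y^*)\subset\Omega_2(y)\subset\Omega_3(x_0)$. Take
$\varphi\in C_c^\infty(B_{2r^*}(y^*))$ equal to $1$ on $B_{r^*}(y^*)$. Then
$u_0\cdot\nabla\varphi$ has zero mean on
$G=\Omega_{2r^*}(y^*)\setminus\overline{B_{r^*}(y^*)}$, which is a shell or a half
shell of fixed size. Bogovskii's theorem \cite[Section III.3]{Galdi} provides
$w\in W^{1,m}_0(G)$ with $\Div w=u_0\cdot\nabla\varphi$ and
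$\norm{w}_{W^{1,m}}\les N$. The field $a_0=\varphi u_0-w$ has bounded support, is
divergence-free and has zero normal trace. It equals $u_0$ on
$\Omega_{2\theta}(y)$, and $\norm{a_0}_{L^m}\les N$.

\emph{Step 2. Velocity.} Let $a$ be the evolution of $a_0$ under the Stokes
semigroup of $\R^3_+$, and let $\pi$ be its pressure. The semigroup is bounded and
analytic on solenoidal $L^m$ fields, and
\[
\norm{\nabla^ja(\cdot,s)}_{L^m}\les s^{-j/2}\norm{a_0}_{L^m},\qquad j=0,1,2;
\]
see \cite{BM,FS}. The Gagliardo-Nirenberg inequality gives \eqref{eq:a}. Since
$a_0\in L^2$, we also have $a(\cdot,s)\to a_0$ in $L^2$, and
$a(\cdot,s),\nabla\pi(\cdot,s)\in H^j(\R^3_+)$ for all $j$ and all $s>0$.

\emph{Step 3. Pressure.} We use the classical formula for the harmonic pressure
(see, e.g., \cite[Section 1]{Pra}). Fix $s>0$ and put
$g=\p_3(a_1,a_2)|_{x_3=0}$. By the trace inequality,
\[
\norm{g}_{L^m(\R^2)}\les\norm{\nabla a}_{L^m}^{1-\frac1m}
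\norm{\nabla^2a}_{L^m}^{\frac1m}\les Ns^{-\beta}.
\]
The function $\pi$ is harmonic, and on the boundary
$\p_3\pi=\p_3^2a_3=-\nabla'\cdot g$. Up to constants, this Neumann problem has
only one solution with gradient in $L^2$. We may therefore normalize $\pi$ so that
its Fourier transform in $x'$ is
\[
\widehat\pi(\xi,x_3)=e^{-|\xi|x_3}\,\frac{i\xi}{|\xi|}\cdot\widehat g(\xi).
\]
Thus $\pi$ is the Poisson extension of a sum of Riesz transforms of $g$. The Riesz
transforms are bounded on $L^m(\R^2)$. At height $x_3$, the Poisson kernel has
$L^1(\R^2)$ norm $1$, and its full gradient has $L^1(\R^2)$ norm $\les1/x_3$. This
proves \eqref{eq:pi}.
\end{proof}

\begin{thebibliography}{KMT21}

\bibitem[ABP21]{ABP} D. Albritton, T. Barker, C. Prange, \emph{Localized smoothing
and concentration for the Navier-Stokes equations in the half space},
arXiv:2112.10705.

\bibitem[ABP22]{ABPe} D. Albritton, T. Barker, C. Prange, \emph{Epsilon regularity
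for the Navier-Stokes equations via weak-strong uniqueness}, arXiv:2211.16188.

\bibitem[BM88]{BM} W. Borchers, T. Miyakawa, \emph{$L^2$ decay for the
Navier-Stokes flow in halfspaces}, Math. Ann. 282 (1988), 139--155.

\bibitem[BP20]{BP} T. Barker, C. Prange, \emph{Localized smoothing for the
Navier-Stokes equations and concentration of critical norms near singularities},
Arch. Ration. Mech. Anal. 236 (2020), 1487--1541.

\bibitem[BP22]{BPs} T. Barker, C. Prange, \emph{From concentration to quantitative
regularity: a short survey of recent developments for the Navier-Stokes
equations}, arXiv:2211.16215.

\bibitem[CKN82]{CKN} L. Caffarelli, R. Kohn, L. Nirenberg, \emph{Partial
regularity of suitable weak solutions of the Navier-Stokes equations}, Comm. Pure
Appl. Math. 35 (1982), 771--831.

\bibitem[DM11]{DM} F. Duzaar, G. Mingione, \emph{Gradient estimates via non-linear
potentials}, Amer. J. Math. 133 (2011), 1093--1149.

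\bibitem[DW18]{DW} H. Dong, K. Wang, \emph{Boundary $\varepsilon$-regularity
criteria for the 3D Navier-Stokes equations}, arXiv:1812.09973.

\bibitem[FS94]{FS} R. Farwig, H. Sohr, \emph{Generalized resolvent estimates for
the Stokes system in bounded and unbounded domains}, J. Math. Soc. Japan 46
(1994), 607--643.

\bibitem[Gal11]{Galdi} G. P. Galdi, \emph{An introduction to the mathematical
theory of the Navier-Stokes equations}, 2nd ed., Springer, 2011.

\bibitem[GS91]{GS} Y. Giga, H. Sohr, \emph{Abstract $L^p$ estimates for the Cauchy
problem with applications to the Navier-Stokes equations in exterior domains},
J. Funct. Anal. 102 (1991), 72--94.

\bibitem[J\v S14]{JS} H. Jia, V. \v Sver\'ak, \emph{Local-in-space estimates near
initial time for weak solutions of the Navier-Stokes equations and forward
self-similar solutions}, Invent. Math. 196 (2014), 233--265.

\bibitem[Kan05]{Kang} K. Kang, \emph{Unbounded normal derivative for the Stokes
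system near boundary}, Math. Ann. 331 (2005), 87--109.

\bibitem[KMT20]{KMTb} K. Kang, H. Miura, T.-P. Tsai, \emph{An
$\epsilon$-regularity criterion and estimates of the regular set for Navier-Stokes
flows in terms of initial data}, arXiv:2006.13145.

\bibitem[KMT21]{KMTa} K. Kang, H. Miura, T.-P. Tsai, \emph{Short time regularity
of Navier-Stokes flows with locally $L^3$ initial data and applications}, Int.
Math. Res. Not. (2021), 8763--8805.

\bibitem[Kwo21]{Kwon} H. Kwon, \emph{The role of the pressure in the regularity
theory for the Navier-Stokes equations}, arXiv:2104.03160.

\bibitem[Li26]{Li} S. Li, \emph{Boundary epsilon regularity for incompressible
Navier-Stokes equations via weak-strong uniqueness}, arXiv:2604.25669.

\bibitem[Lin98]{Lin} F. Lin, \emph{A new proof of the Caffarelli-Kohn-Nirenberg
theorem}, Comm. Pure Appl. Math. 51 (1998), 241--257.

\bibitem[MMP19]{MMP} Y. Maekawa, H. Miura, C. Prange, \emph{Local energy weak
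solutions for the Navier-Stokes equations in the half-space}, Comm. Math. Phys.
367 (2019), 517--580; arXiv:1711.04486.

\bibitem[Pra18]{Pra} C. Prange, \emph{Infinite energy solutions to the
Navier-Stokes equations in the half-space and applications}, arXiv:1803.02068.

\bibitem[Ser02]{Ser02} G. Seregin, \emph{Local regularity of suitable weak
solutions to the Navier-Stokes equations near the boundary}, J. Math. Fluid Mech.
4 (2002), 1--29.

\bibitem[Ser09]{Ser09} G. Seregin, \emph{A note on local boundary regularity for
the Stokes system}, Zap. Nauchn. Sem. POMI 370 (2009), 151--159.

\bibitem[SS14]{SS} G. Seregin, T. Shilkin, \emph{The local regularity theory for
the Navier-Stokes equations near the boundary}, arXiv:1402.7181.

\bibitem[Wan06]{Wang} X.-J. Wang, \emph{Schauder estimates for elliptic and
parabolic equations}, Chinese Ann. Math. Ser. B 27 (2006), 637--642.

\end{thebibliography}

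\end{document}
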